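\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bB{\mathbb{B}}
\def\bE{\mathbb{E}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cK{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cT{\mathcal{T}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\bh{\mathbf{h}}
\def\la{\langle}
\def\ra{\rangle}
\def\w{\mathrm{w}}
\def\tp{\vartheta_p}

\begin{document}

\title[Sharp long-time spreading of Gabor wave packets]{Sharp long-time spreading of Gabor wave packets for Schr\"odinger operators with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast Gabor wave packets can spread when a quadratic Hamiltonian is perturbed by a real symbol in $S^0_{0,0}$. Uniformly in time, the Gabor matrix of the propagator is concentrated on a translate of the set $\cR_t$ that the classical system can reach with bounded controls. The norm on the modulation space $M^p$ is $O(|\cR_t|^{|1/2-1/p|})$, and for every quadratic Hamiltonian a single perturbation attains this bound for all $t$ and $p$. For $-\frac12\Delta+V$ with $V$ smooth and bounded, where the known bounds are exponential, the optimal growth is $t^{\nu|1/2-1/p|+o(1)}$. Here $\nu=3d$ for time-dependent potentials, while for time-independent ones $\nu=3d-1$ if $d\ge2$ and $\nu=1$ if $d=1$. The free particle has $\nu=d$.
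\end{abstract}
\maketitle

\section{Introduction and discussion of the results}

A \emph{Gabor wave packet} is a copy of a fixed function $g\in\cS(\rd)\setminus\{0\}$ moved to a point $z=(x,\xi)$ of phase space,
\[ \pi(z)g(y)=e^{iy\cdot\xi}g(y-x). \]
Any function $f$ is a superposition of such packets, with coefficients given by the short-time Fourier transform $\cV_gf(z)=\la f,\pi(z)g\ra$. The \emph{modulation space} norm $\|f\|_{M^p}=\|\cV_gf\|_{L^p}$, $1\le p\le\infty$, records how many of them are needed: a unit vector spread evenly over $N$ cells of phase space has norm about $N^{1/p-1/2}$. A unitary propagator $U(t)$ is described in the same terms by its \emph{Gabor matrix}
\[ \cK_t(w,z)=\la U(t)\pi(z)g,\pi(w)\gamma\ra,\qquad g,\gamma\in\cS(\rd), \]
and the growth of $U(t)$ on $M^p$ measures the loss of sparsity of this matrix. We set
\[ \tp=|1/2-1/p|. \]

For a quadratic Hamiltonian, $U(t)$ is the metaplectic operator $\mu(S_t)$ associated with the classical flow $S_t$. Cordero, Nicola and Trapasso \cite{cnt} proved that $\cK_t(\cdot,z)$ is then concentrated on an ellipsoid centred at $S_tz$, where it has size at most $C(\det\Sigma_t)^{-1/2}$. The volume of the ellipsoid is comparable to $\det\Sigma_t$, the product of the $d$ largest singular values of $S_t$. It follows that $\|U(t)\|_{M^p\to M^p}\lesssim(\det\Sigma_t)^{\tp}$, which for the free particle is the bound $(1+t)^{d\tp}$ of \cite{bgor,wh}. See \cite{cgpt} for exponentially decaying windows.

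Much less is known once a bounded perturbation is added. On bounded time intervals the Gabor matrix remains sparse and $U(t)$ is bounded on $M^p$ \cite{cgnr,cn,kki,tataru}. In fact $U(t)=b_t^\w\mu(S_t)$ with $b_t$ in the Sj\"ostrand class \cite{cgnr}, so \cite[Thm.~3.2]{cnt} applies. However, that estimate contains the norm of $b_t$. To our knowledge, the only bounds available for large $t$ in this generality are exponential, even for $-\frac12\Delta+V(x)$. In the latter case one might expect the free rate to persist, as it does in the $L^p$ estimates with loss of derivatives \cite{dn,jn}. We find the true rates, and show that this expectation fails in every dimension $d\ge2$.

We consider the equation
\begin{equation}\label{eq}
i\partial_tu=(Q_t+a_t)^\w u,\qquad t\ge0,
\end{equation}
where the superscript denotes Weyl quantization. The real quadratic form $Q_t$ depends continuously on $t$. Its Hamilton equations are $\dot z=F_tz$, and we assume $\|F_t\|\le\kappa$. We denote their flow by $S_{t,s}$ and put $S_t=S_{t,0}$. The perturbation is \emph{admissible}: it is real, and each derivative $\partial_z^\alpha a_t(z)$, $|\alpha|\ge0$, is continuous and bounded on $[0,\infty)\times\rdd$.

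The relevant classical object comes from control theory. With $\bB$ the closed unit ball of $\rdd$, the \emph{reachable set}
\[ \cR_t=S_t\bB+\int_0^tS_{t,s}\bB\,ds \]
consists of the endpoints $z(t)$ of the solutions of $\dot z=F_sz+c(s)$ with $|z(0)|\le1$ and $|c(s)|\le1$. It is a symmetric convex body, hence the unit ball of a norm $|\cdot|_t$. We write $|\cR_t|$ for its volume.

\begin{theorem}\label{upper}
Let $a$ be admissible, $g,\gamma\in\cS(\rd)$ and $N>0$. There is $C>0$ such that, for all $t\ge0$, $z\in\rdd$ and $1\le p\le\infty$,
\begin{gather}
\big\|(1+|w-S_tz|_t)^N\cK_t(w,z)\big\|_{L^2_w\cap L^\infty_w}\le C,\label{loc}\\
\|U(t)^{\pm1}\|_{M^p\to M^p}\le C|\cR_t|^{\tp}.\label{growth}
\end{gather}
The constant depends on $Q$ only through $\kappa$, and on $a$ only through the bounds on finitely many derivatives.
\end{theorem}

No dispersive factor can be added to the pointwise estimate, since $a$ may create bound states. Our second result says that the volume in \eqref{growth} is the right one for every quadratic Hamiltonian.

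\begin{theorem}\label{sharp}
For every $Q$ as above there is an admissible $a$ such that
\[ \|U(t)\|_{M^p\to M^p}\asymp|\cR_t|^{\tp},\qquad t\ge0,\quad 1\le p\le\infty. \]
\end{theorem}

If $Q$ does not depend on time, Lemma \ref{reach} gives
\begin{equation}\label{vol}
|\cR_t|\asymp e^{\lambda_+t}(1+t)^{\sum m(m+1)/2}.
\end{equation}
Here $\lambda_+$ is the sum of the positive real parts of the eigenvalues of $F$, and $m$ runs over the sizes of the Jordan blocks of $F$ with eigenvalue in $i\bR$. The volume is thus $(1+t)^{2d}$ for the harmonic oscillator and $(1+t)^{3d}$ for the free particle.

The perturbation in Theorem \ref{sharp} acts separately on each cell of phase space. A potential $V(t,x)$ is far more constrained, because it exerts the same force on all packets located at $x$, whatever their momenta. Nevertheless it can produce the same exponent.

\begin{theorem}\label{timedep}
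Let $U(t)$ be the propagator of $-\frac12\Delta+V(t,x)$ on $\rd$. For every admissible potential, $\|U(t)\|_{M^p\to M^p}\lesssim(1+t)^{3d\tp}$. There are an admissible potential and $c,C>0$ such that
\[ \|U(t)\|_{M^p\to M^p}\ge c\,t^{3d\tp}(\log t)^{-C},\qquad t\ge2,\quad1\le p\le\infty. \]
\end{theorem}

For a time-independent potential, conservation of energy confines the momentum to a shell of unit thickness. When $d\ge2$ this lowers the exponent of the volume by exactly one.

\begin{theorem}\label{static}
Let $H=-\frac12\Delta+V(x)$, with $V$ real and bounded together with all its derivatives. For $t\ge0$, $1\le p\le\infty$ and any $\varepsilon>0$,
\[ \|e^{-itH}\|_{M^p\to M^p}\lesssim\begin{cases}(1+t)^{(3d-1)\tp},&d\ge2,\\ (1+t)^{(1+\varepsilon)\tp},&d=1.\end{cases} \]
If $d\ge2$ there is such a potential, tending to zero at infinity, for which
\[ \lim_{t\to+\infty}\frac{\log\|e^{-itH}\|_{M^p\to M^p}}{\log t}=(3d-1)\tp,\qquad1\le p\le\infty. \]
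\end{theorem}

For $d=1$ the exponent $\tp$ is attained by $V=0$. We do not know whether the losses in the last two theorems, which are smaller than any power of $t$, can be removed.

The upper bounds follow from commutator estimates for moments, in the tradition of \cite{rs}; most of the work goes into the lower bounds. For Theorem \ref{sharp} we show that \eqref{eq} can reproduce the law of any classical random motion with bounded control. We use Szegedy's isometries for a Markov chain \cite{szegedy} and a generator of the type introduced by Kato \cite{kato}. The possibility of reproducing classical distributions by quantum walks on a line was observed in \cite{montero}. For Theorem \ref{timedep}, packets are carried by accelerating harmonic traps and are split by weak kicks with random phases. Averaging over the phases lets us follow one branch at a time. For Theorem \ref{static} the first coordinate of a fast particle serves as time. This classical device alone would give the exponent $3d-2$. The last power of $t$ comes from a delay line, which requires a speed so low that the paraxial approximation is no longer valid.

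Section 2 contains notation and auxiliary lemmas. Theorems \ref{upper} and \ref{sharp} are proved in Section 3, Theorem \ref{timedep} in Section 4 and Theorem \ref{static} in Section 5.

\section{Preliminaries}

\subsection{Notation}
We write $D=-i\nabla$, $\la z\ra=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm and the corresponding operator norm. The Fourier transform is unitary, with kernel $e^{-ix\cdot\xi}$, and $\xi^\w=D$. The symbols $\lesssim$ and $\asymp$ have their usual meaning.

If $\cH(s)$ generates a unitary propagator $\cU$, we call $(i\partial_s-\cH(s))w$ the \emph{residual} of $w$. By Duhamel's formula, $\|\cU(s',s)w(s)-w(s')\|$ is at most the integral between $s$ and $s'$ of the norm of the residual.

\subsection{Modulation spaces and Weyl operators}
The following facts can be found in \cite{folland,gro}. We have $\|\cV_gf\|=(2\pi)^{d/2}\|f\|\|g\|$. Different windows give equivalent norms on $M^p$. These spaces interpolate like $L^p$, and $|\la f,h\ra|\lesssim\|f\|_{M^p}\|h\|_{M^{p'}}$. With a Gaussian window, the norm is invariant under $\pi(z)$ and complex conjugation, and is multiplicative on tensor products. By the inversion formula and duality,
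\begin{equation}\label{m1}
\|A\|_{M^1\to M^1}+\|A^*\|_{M^\infty\to M^\infty}\lesssim\sup_z\|A\pi(z)g\|_{M^1}.
\end{equation}
If $\psi\in\cS(\rd)$ and the functions $\pi(\lambda)\psi$, with $\lambda$ in a lattice, are orthonormal, then
\begin{equation}\label{coef}
\Big\|\sum c_\lambda\pi(\lambda)\psi\Big\|_{M^p}\asymp\|c\|_{\ell^p}.
\end{equation}

Weyl operators with symbols in $S^0_{0,0}$, the class of functions with all derivatives bounded, are bounded on $L^2$. A family of operators $A$ has its symbols in a bounded subset of $S^0_{0,0}$ if and only if, uniformly over the family,
\begin{equation}\label{char}
|\la A\pi(z)g,\pi(w)g\ra|\le C_N\la w-z\ra^{-N}\quad\text{for all }N;
\end{equation}
see \cite{gr,tataru}. The propagator $\mu(t,s)$ of $Q_t^\w$ satisfies $\mu(s,t)b^\w\mu(t,s)=(b\circ S_{t,s})^\w$. The propagator $U(t,s)$ of \eqref{eq} is obtained from it by a Dyson series. It is unitary and preserves $\cS(\rd)$.

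We use two results of \cite{cnt}. Theorem 1.1 there states that, for $f,g\in\cS(\rd)$, any $N$ and all symplectic $S$,
\begin{equation}\label{cntest}
|\cV_g(\mu(S)f)(w)|\le C(\det\Sigma)^{-1/2}(1+|w|_S)^{-N},
\end{equation}
where $|\cdot|_S$ is the norm with unit ball $\bB+S\bB$. By Corollary 3.4 there, the dilation $f\mapsto r^{-d/2}f(\cdot/r)$, $r\ge1$, and its inverse have norm $O(r^{d/2})$ on every $M^p$.

\subsection{Technical lemmas}
The norm dual to $|\cdot|_t$ is the support function of $\cR_t$,
\[ |\ell|_t^*=|S_t^\top\ell|+\int_0^t|S_{t,s}^\top\ell|\,ds. \]

\begin{lemma}\label{reach}
We have $|S_{t,s}^\top\ell|\le e^\kappa|\ell|_t^*$ for $0\le s\le t$; in particular $\bB\subset e^\kappa\cR_t$. If $Q$ does not depend on time, then \eqref{vol} holds. If $Q=|\xi|^2/2$, then $|(x,\xi)|_t\asymp|x|/t^2+|\xi|/t$ for $t\ge1$.
\end{lemma}

\begin{proof}
We have $|S_{t,s}^\top\ell|\le e^{\kappa|s-s'|}|S_{t,s'}^\top\ell|$. The first claim follows by taking $s'=0$ if $t\le1$, and by integrating in $s'$ over a unit interval containing $s$ otherwise.

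Let $F$ be constant and $t\ge1$. Then $|\ell|_t^*\asymp\int_0^t|e^{sF^\top}\ell|ds$, and up to constants this expression splits over invariant direct summands. It is comparable to $|e^{tF^\top}\ell|$ on the unstable subspace and to $|\ell|$ on the stable one. On the central subspace the semisimple part of $F^\top$ generates a bounded group and can be dropped. For a nilpotent Jordan block of size $m$, the equivalence of norms on polynomials of degree less than $m$ shows that the integral is comparable to $\sum_{j=1}^mt^j|\ell_j|$. This is the support function of a box with sides $2t,\dots,2t^m$.
\end{proof}

The next lemma concerns a unitary propagator $\cU_0$ with generator $\cH(s)$, subject to finitely many random \emph{kicks}. Let $\varrho_\nu\ge0$ be smooth functions with integral one, supported in consecutive disjoint intervals $I_\nu\subset[0,T]$. Let $A_\nu(s)$ be strongly continuous with $\|A_\nu(s)\|\le2$, and let the $\omega_\nu$ be independent and uniform on the unit circle. Denote by $\cU_\omega$ the propagator of
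\[ \cH(s)+\sum_\nu\epsilon_\nu\varrho_\nu(s)\big(\omega_\nu A_\nu(s)+\overline{\omega_\nu}A_\nu(s)^*\big),\qquad\epsilon_\nu>0,\quad\sum_\nu\epsilon_\nu^2\le1. \]
A \emph{history} is a set $\bh=\{\nu_1<\dots<\nu_r\}$ of kicks. We put $\omega_\bh=\prod_{\nu\in\bh}\omega_\nu$, $\epsilon_\bh=\prod_{\nu\in\bh}\epsilon_\nu$, and let $\cT_\bh$ be the average of
\begin{equation}\label{hist}
\cU_0(T,s_r)A_{\nu_r}(s_r)\cU_0(s_r,s_{r-1})\cdots A_{\nu_1}(s_1)\cU_0(s_1,0)
\end{equation}
with respect to the probability measure $\prod_j\varrho_{\nu_j}(s_j)ds_j$.

\begin{lemma}\label{aver}
In operator norm,
\[ \bE[\overline{\omega_\bh}\,\cU_\omega(T,0)]=(-i)^r\epsilon_\bh\Big(\cT_\bh+O_r\Big(\sum_\nu\epsilon_\nu^2\Big)\Big). \]
\end{lemma}

\begin{proof}
The propagator across $I_\nu=[s',s'']$ depends only on $\omega_\nu$, so the expectation factorizes. The Dyson series gives $\bE\,\cU_\omega(s'',s')=\cU_0(s'',s')+O(\epsilon_\nu^2)$ and
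\[ \bE[\overline{\omega_\nu}\,\cU_\omega(s'',s')]=-i\epsilon_\nu\Big(\int\cU_0(s'',s)A_\nu(s)\cU_0(s,s')\varrho_\nu(s)ds+O(\epsilon_\nu^2)\Big). \]
The factors of the first kind are contractions, and there are $r$ factors of the second kind. Replacing them one at a time by their main terms proves the claim.
\end{proof}

\begin{lemma}\label{chirp}
Fix $f\in\cS(\rd)$. Let $T,L\ge1$, and consider $N$ functions
\[ \Psi_j=\pi(x_j,\xi_j)e^{-iD\cdot\cM_jD/2}f, \]
where $\cM_j$ is symmetric with eigenvalues in $[T/2,2T]$. Suppose that for $j\ne j'$ either $|\xi_j-\xi_{j'}|\ge1/2$ or $|x_j-x_{j'}|\ge T/(2L)$. If $|c_j|=N^{-1/2}$, then
\[ \Big\|\sum_jc_j\Psi_j\Big\|_{M^{p'}}\lesssim L^d(NT^d)^{-\tp},\qquad1\le p\le2. \]
\end{lemma}

\begin{proof}
By \eqref{cntest}, $|\cV_g\Psi_j(x,\xi)|\lesssim T^{-d/2}(1+|x-x_j|/T+|\xi-\xi_j|)^{-2d-1}$. A unit ball contains $O(L^d)$ of the points $(x_j/T,\xi_j)$. Hence the map $c\mapsto\sum c_j\Psi_j$ has norm $O(L^dT^{-d/2})$ from $\ell^\infty$ to $M^\infty$, and norm $O(T^{d/2})$ from $\ell^1$ to $M^1$. Now interpolate.
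\end{proof}

\begin{lemma}\label{glue}
Let $V_k$, $k\ge1$, be admissible potentials with bounds independent of $k$, and let $U_k$ be the propagator of $-\frac12\Delta+V_k$. Given $t_k>0$ and nonzero $f_k,h_k\in\cS(\rd)$, there is an admissible potential $V$ whose propagator satisfies
\[ \|U(t_k)\|_{M^p\to M^p}\gtrsim\frac{|\la U_k(t_k)f_k,h_k\ra|}{\|f_k\|_{M^p}\|h_k\|_{M^{p'}}}\quad\text{for all $k$ and $p$}. \]
It is time-independent if the $V_k$ are, and tends to zero at spatial infinity if $\sup|V_k|\to0$.
\end{lemma}

\begin{proof}
We may assume that the pairings are nonzero. Let $|V_k|\le C_0$. If a potential bounded by $C_0$ agrees with $V_k$ for $|x|\le r_k$, its propagator applied to $f_k$ differs from $U_k(t_k)f_k$ at time $t_k$ by at most $2C_0\int_0^{t_k}\|1_{|x|>r_k}U_k(s)f_k\|ds$. For large $r_k$ this changes the pairing with $h_k$ by at most half its modulus. Cut off $V_k$ smoothly between the radii $r_k$ and $r_k+1$, translate the resulting potentials so that their supports are disjoint, and add them.
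\end{proof}

\section{Proof of the results for quadratic Hamiltonians}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $t$, $z$, and $\ell$ with $|\ell|_t^*\le1$. For $0\le s\le t$ put
\[ \ell_s=S_{t,s}^\top\ell,\qquad L_s=\ell_s\cdot((x,D)-S_sz),\qquad u_k(s)=L_s^kU(s)\pi(z)g. \]
We have $\int_0^t|\ell_s|ds\le1$, and $|\ell_s|\le e^\kappa$ by Lemma \ref{reach}. The symbol of $L_s$ is constant along the classical flow, so $L_s$ commutes with $i\partial_s-Q_s^\w$. The residual of $u_k$ for \eqref{eq} is therefore
\[ [L_s^k,a_s^\w]u_0=\sum_{j=1}^k\binom kj(\operatorname{ad}_{L_s}^ja_s^\w)\,u_{k-j}. \]
Up to a unimodular constant, the symbol of $\operatorname{ad}_{L_s}^ja_s^\w$ is the $j$-th derivative of $a_s$ along a vector of length $|\ell_s|$. This operator thus has norm $O(|\ell_s|^j)=O(|\ell_s|)$. Moreover $\|u_k(0)\|=\|(\ell_0\cdot(x,D))^kg\|\lesssim1$. Induction on $k$ gives $\|u_k(s)\|\le C_k$ for $s\le t$.

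Write $L'=\ell\cdot(x,D)$. Since $L_t\pi(w)=\pi(w)(L'+\ell\cdot(w-S_tz))$, we have
\[ (\ell\cdot(w-S_tz))^k\cK_t(w,z)=\sum_{j=0}^k(-1)^j\binom kj\la u_{k-j}(t),\pi(w)(L')^j\gamma\ra. \]
The right-hand side is bounded in $L^2_w\cap L^\infty_w$. An Auerbach basis for $|\cdot|_t$ provides $\ell^1,\dots,\ell^{2d}$ of dual norm one with $|w|_t\le\sum_j|\ell^j\cdot w|$. This proves \eqref{loc}.

By the Cauchy--Schwarz inequality,
\[ \int|\cK_t(w,z)|dw\lesssim\Big(\int(1+|w|_t)^{-2d-2}dw\Big)^{1/2}\asymp|\cR_t|^{1/2}. \]
The operator $U(t)^{-1}=U(t)^*$ is the propagator at time $t$ of $s\mapsto-(Q_{t-s}+a_{t-s})^\w$. Its reachable set is
\[ S_t^{-1}\Big(\bB+\int_0^tS_{t,s}\bB\,ds\Big)\subset(1+e^\kappa)S_t^{-1}\cR_t, \]
and $\det S_t=1$. So the same bound holds for the Gabor matrix of $U(t)^*$. By \eqref{m1} we obtain \eqref{growth} for $p=1$ and $p=\infty$, and interpolation with $p=2$ gives the other cases.
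\end{proof}

If $n\le t\le n+1$, Theorem \ref{upper} shows that $U(t,n)^{\pm1}$ is uniformly bounded on $M^p$, and Lemma \ref{reach} gives $\cR_t\subset C S_{t,n}\cR_n$. \emph{It is therefore enough to prove all our lower bounds at integer times.}

Choose a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\bZ^d}\psi(\cdot-k)^2=1$. The functions $\psi_\lambda=\pi(\lambda)\psi$, $\lambda\in\Lambda_0=2\pi\bZ^{2d}$, are orthonormal. Let $\Lambda=L\Lambda_0$, with $L$ a large integer, and put $C_1=\pi\sqrt{2d}+1$. We call $(z,w)\in\Lambda^2$ a \emph{step at time $k$} if
\[ |w-S_{k+1,k}z|\le3e^\kappa C_1L. \]
For a finitely supported probability $\mathsf p$ on $\Lambda$ we set $\psi[\mathsf p]=\sum_z\sqrt{\mathsf p(z)}\,\psi_z$.

\begin{lemma}\label{step}
If $L$ is large enough in terms of $d$ and $\kappa$, the following holds. Let $\Gamma_1,\Gamma_2,\dots$ be finitely supported probabilities on the steps at time $k$, with first marginals $\mathsf p_j$ and second marginals $\mathsf p'_j$. Suppose that the $\mathsf p_j$ have pairwise disjoint supports, and likewise the $\mathsf p_j'$. Then there is an admissible $a$ on $[k,k+1]$, vanishing near the endpoints and with bounds depending only on $d,\kappa,L$, such that
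\[ U(k+1,k)\psi[\mathsf p_j]=\psi[\mathsf p_j']\quad\text{for all }j. \]
\end{lemma}

\begin{proof}
Let $S=S_{k+1,k}$ and $\mu=\mu(k+1,k)$. The number of steps starting or ending at a given point is bounded independently of $L$. So is the number of points of $\Lambda\cup S\Lambda$ in a ball of radius $2L$. Hence, for some $c=c(d,\kappa)>0$ and all large $L$, we can assign to the steps distinct points $m(z,w)\in\Lambda_0$ with
\[ |m(z,w)-w|\le L,\qquad\operatorname{dist}(m(z,w),\Lambda\cup S\Lambda)\ge cL. \]
Let $\Gamma=\sum\Gamma_j$, with marginals $\mathsf p,\mathsf p'$. Define isometries $T_0,T_1$ on $\ell^2(\operatorname{supp}\mathsf p)$ and $T_2,T_3$ on $\ell^2(\operatorname{supp}\mathsf p')$ by
\begin{gather*}
T_0e_z=\mu\psi_z,\qquad T_1e_z=\sum_w\sqrt{\Gamma(z,w)/\mathsf p(z)}\,\psi_{m(z,w)},\\
T_2e_w=\sum_z\sqrt{\Gamma(z,w)/\mathsf p'(w)}\,\psi_{m(z,w)},\qquad T_3e_w=\psi_w.
\end{gather*}
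Then
\begin{equation}\label{szeg}
T_1\sqrt{\mathsf p_j}=\sum_{z,w}\sqrt{\Gamma_j(z,w)}\,\psi_{m(z,w)}=T_2\sqrt{\mathsf p'_j}.
\end{equation}

We first join $T_0$ to $T_1$. The function $\mu\psi$ lies in a bounded subset of $\cS(\rd)$ depending only on $\kappa$, and $|m(z,w)-Sz'|\gtrsim L+|z-z'|$ for $z'\in\Lambda$. Thus the entries of $T_0^*T_1$ are at most $C_N(L+|z-z'|)^{-N}$, with $C_N$ independent of $L$. For $0\le\theta\le\pi/2$ put
\[ X_\theta=\sin\theta\cos\theta\,(T_0^*T_1+T_1^*T_0),\qquad J_\theta=(\cos\theta\,T_0+\sin\theta\,T_1)(1+X_\theta)^{-1/2}. \]
Let $\|X\|_N$ be the supremum of the row and column sums of $(1+|z-z'|)^N|X_{zz'}|$. For large $L$ we have $\|X_\theta\|_0\le1/2$, and consequently $\|X_\theta^j\|_N\le j^{N+1}2^{1-j}\|X_\theta\|_N$. The binomial series for $(1+X_\theta)^{-1/2}$ and its $\theta$-derivatives therefore converge in every norm $\|\cdot\|_N$. It follows that $J_\theta$ is a smooth path of isometries from $T_0$ to $T_1$, with
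\[ |\cV_g(J_\theta e_z)(w)|+|\cV_g(\dot J_\theta e_z)(w)|\le C_N\la w-Sz\ra^{-N}. \]
Since $J^*J=1$, the operator
\[ A_\theta=i(\dot JJ^*-J\dot J^*-JJ^*\dot JJ^*) \]
is self-adjoint and $i\dot J_\theta=A_\theta J_\theta$. By the preceding bound and \eqref{char}, its symbol is real and stays in a bounded subset of $S^0_{0,0}$. The same construction joins $T_2$ to $T_3$, whose ranges are orthogonal.

Run through the two paths in succession during $[k,k+1]$, with a smooth parametrization that is stationary near the ends of each. We obtain an admissible $\tilde a_s$ whose propagator across $[k,k+1]$ sends $T_0\sqrt{\mathsf p_j}=\mu\psi[\mathsf p_j]$ to $\psi[\mathsf p_j']$, by \eqref{szeg}. If $\widetilde U(s)$ is that propagator from time $k$, then $\mu(s,k+1)\widetilde U(s)\mu$ solves \eqref{eq} with $a_s=\tilde a_s\circ S_{k+1,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
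Let $[z]$ denote a point of $\Lambda$ nearest to $z$. If $\dot z=F_sz+c(s)$ with $|c|\le L$, and the points $z_k\in\Lambda$ satisfy $|z_k-z(k)|\le C_1L$, then every $(z_k,z_{k+1})$ is a step. We call such a sequence a chain.

Fix $n\ge1$ and $\zeta\in\rdd$. Each $w\in L\cR_n$ is the endpoint of such a path $z_w$ with $|z_w(0)|\le L$. Rounding the path $z_w(s)+S_s\zeta$ gives a chain from $[\zeta]$ to $[w+S_n\zeta]$. By comparison of volumes, these chains have $N\ge(2\pi)^{-2d}|\cR_n|$ distinct endpoints. We keep one chain for each endpoint and call the result a spreading bundle. Similarly, rounding $z_w(s)-S_{s,n}w+S_s\zeta$ gives chains from $[\zeta-S_n^{-1}w]$ to $[S_n\zeta]$. Keeping one for each starting point, we get a focusing bundle of $N'\ge(2\pi)^{-2d}|\cR_n|$ chains.

Take one bundle of each kind for every $n$. Choose their base points $\zeta$ successively, so large that no two bundles meet at any time. Give each bundle the uniform probability, and at each time $k$ apply Lemma \ref{step} to the laws of $(z_k,z_{k+1})$ in the bundles with $n>k$. This defines an admissible $a$ on $[0,\infty)$. The operator $U(n)$ sends one $\psi_z$ to a sum of $N$ of the $\psi_w$ with coefficients $N^{-1/2}$. It also sends a sum of $N'$ of them, with coefficients $N'^{-1/2}$, to a single one. By \eqref{coef}, the first fact gives $\|U(n)\|_{M^p\to M^p}\gtrsim|\cR_n|^{\tp}$ for $p\le2$, and the second gives it for $p\ge2$.
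\end{proof}

\section{The free particle with a time-dependent potential}

The upper bound in Theorem \ref{timedep} follows from Theorem \ref{upper} and \eqref{vol}. For the lower bound we first work in one dimension, with variables $(s,y)$. We allow moderately large potentials, which will be rescaled at the end.

\subsection{Traps and kicks}\label{gadget}
Let $n$ be a large integer, $R=\log n$ and $R^{14}\le K\le n^{1/10}$. All terms $o(1)$ refer to $n\to\infty$ and are uniform in the histories; for functions they are meant in $L^2$. We write $\phi$ for the $L^2$-normalized Gaussian proportional to $e^{-|y|^2/2}$, in any dimension.

Fix an even real $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$ and $\int y^2\chi(y)dy=0$. The \emph{trap} along a path $Y(s)$ with $|\ddot Y|\lesssim1$ is
\[ W_Y(s,y)=\big(\tfrac12(y-Y)^2-\ddot Y(y-Y)\big)\,\chi((y-Y)/R). \]
It has mean zero in $y$, and it is $O(R^2)$ with all its $y$-derivatives. We write $W_0$ when $Y=0$.

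Let $\theta_1,\theta_2$ be smooth and vanish on $(-\infty,2]$, with $\theta_1$ nondecreasing and $\theta_1=\theta_2''=1$ on $[3,\infty)$. For $1\le j\le n$ put
\[ Y_j(s)=K(s-j)+(n-j)(n-K)\theta_1(s/n)+n^2\theta_2(s/n),\qquad j\le s\le5n. \]
These paths stay at least $K$ apart, and $|\dot Y_j|\lesssim n$, $|\ddot Y_j|\lesssim1$, $|Y_j'''|\lesssim1/n$. For $s\ge3n$ we have $Y_j=Y_*-jn$, where $Y_*$ does not depend on $j$ and $\ddot Y_*=1$.

Let $V_0$ be the sum of the following traps, switched on and off by smooth time cutoffs. The trap $W_0$ is present from the start and is switched off during $[n+1,n+2]$. The trap $W_{Y_j}$ is switched on during $[j+4R/K,j+5R/K]$, and off during $[4n+1,4n+1+1/K]$. At every time their supports are disjoint.

Let $\varrho(s)=K^3\varrho_0(K^3s)$, where $\varrho_0\in C_c^\infty((0,1))$ is nonnegative with integral one. For a small constant $\varepsilon_0>0$ set
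\begin{equation}\label{pot}
V=V_0+2\sqrt{\frac{\varepsilon_0}{n}}\operatorname{Re}\Big(\sum_{j=1}^n\varrho(s-j)\omega_je^{iKy}+\sum_{m=3n+1}^{4n}\varrho(s-m)\omega_me^{-iK(y-Y_*(s))}\Big).
\end{equation}
We have
\begin{equation}\label{bounds}
|\partial_s^j\partial_y^\alpha V|\le C_{j,\alpha}K^{3+|\alpha|}(nK)^j.
\end{equation}
This is the setting of Lemma \ref{aver}, with $\cH=\frac12D^2+V_0$ and $T=5n$. In the history $\{j,m\}$, the packet is kicked into the $j$-th trap at time $j$ and out of it at time $m$.

\begin{lemma}\label{history}
For $1\le j\le n$ and $3n<m\le4n$ we have $\cT_{\{j,m\}}\phi=\Psi_{jm}+o(1)$, where
\[ \Psi_{jm}=c_{jm}\,e^{-i(5n-m)D^2/2}\,\pi\big(Y_*(m)-jn,\dot Y_*(m)-K\big)\phi,\qquad|c_{jm}|=1. \]
\end{lemma}

\begin{proof}
We follow the product \eqref{hist} from right to left.

\emph{Step 1: trapped motion.} The function
\[ G_Y(s,y)=\phi(y-Y)\exp\Big(i\dot Y(y-Y)+\frac i2\int^s(\dot Y^2-1)\Big) \]
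solves the Schr\"odinger equation with potential $\frac12(y-Y)^2-\ddot Y(y-Y)$. Its residual for $\cH$ is always $O(R^2)$. It is $O(n^{-2})$ at the times when $V_0=W_Y$ on $|y-Y|\le R$. So $\cU_0$ transports $G_0$ on $[0,n+1]$, and $G_{Y_j}$ on $[j,4n+1]$, with error $O(R^3/K)$.

\emph{Step 2: kicks.} Direct differentiation shows that the residual of $e^{\pm iK(y-Y)}G_Y$ is $O(K^2)$, because the terms $K\dot Y$ cancel. A kick lasts for a time $K^{-3}$. With error $O(1/K)$ we may therefore replace the kick times $s_1,s_2$ by $j,m$. Up to constant phases, the first kick turns $G_0(j)$ into $G_{Y_j}(j)$. The second turns $G_{Y_j}(m)$ into $\pi(Y_j(m),P_0)\phi$, where $P_0=\dot Y_*(m)-K$.

\emph{Step 3: flight through the traps.} Let $\Psi$ be the free solution with this value at time $m$. On $[m,4n+1]$ we have $V_0=\mathsf P'(y-Y_*(s))$. Since each trap has mean zero, $\mathsf P(y-Y_*(s))$ can be taken to be supported in the union $E_s$ of the intervals $|y-Y_{j'}(s)|\le2R$, and it is $O(R^3)$ with its derivatives. Put
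\[ \nu(s)=\dot Y_*(s)-P_0=K+s-m,\qquad\Phi=i\nu^{-1}\mathsf P(y-Y_*(s)). \]
Then $i\Phi_s+iP_0\Phi_y=V_0+\nu^{-2}\mathsf P$. The residual of $(1+\Phi)\Psi$ is thus
\begin{equation}\label{corr}
\big(\nu^{-2}\mathsf P+\tfrac12\Phi_{yy}-V_0\Phi\big)\Psi+\Phi_y(\partial_y-iP_0)\Psi.
\end{equation}
Both $\Psi$ and $(\partial_y-iP_0)\Psi$ are dominated by a Gaussian of width $O(\la s-m\ra)$ and height $O(\la s-m\ra^{-1/2})$. The traps are $n$ apart and $s-m\le n$, so these two functions have norm $O(R^{1/2}\la s-m\ra^{-1/2})$ in $L^2(E_s)$. The time integral of the norm of \eqref{corr} is at most
\[ CR^6\int_0^\infty\frac{ds}{(K+s)\sqrt s}\lesssim R^6K^{-1/2}=o(1). \]
Finally $\|\Phi\|_\infty\lesssim R^3/K$, and switching off the traps costs $O(R^2/K)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{timedep}]
Take $K=R^{14}$ and $h_\omega=n^{-1}\sum_{j,m}\omega_j\omega_m\Psi_{jm}$. By Lemmas \ref{aver} and \ref{history},
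\[ \bE\la\cU_\omega(5n,0)\phi,h_\omega\ra=-\varepsilon_0\big(1+O(\varepsilon_0)+o(1)\big). \]
Fix $\varepsilon_0$ small. For each large $n$ there is then an $\omega$ for which the pairing has modulus at least $\varepsilon_0/2$. Packets with different $m$ have momenta at least $1$ apart, and those with the same $m$ have centres at least $n$ apart. Lemma \ref{chirp}, with $N=n^2$, $T=n$ and $L=1$, gives $\|h_\omega\|_{M^{p'}}\lesssim n^{-3\tp}$ for $p\le2$.

In dimension $d$ we use the potential $\sum_lV(s,x_l)$ and tensor powers $f,h$ of $\phi,h_\omega$. We obtain
\begin{equation}\label{pair}
|\la U(5n)f,h\ra|\gtrsim n^{3d\tp}\|f\|_{M^p}\|h\|_{M^{p'}},\qquad p\le2.
\end{equation}
If $s$ is replaced by $5n-s$ in the potential, the new propagator $\widetilde U$ satisfies $\la\widetilde U(5n)\bar h,\bar f\ra=\la U(5n)f,h\ra$. This gives the analogue of \eqref{pair} for $p\ge2$.

For $K^2\le r\le2K^2$, replace each of these potentials by $r^{-2}V(t/r^2,x/r)$. By \eqref{bounds}, the new potential is $O(1/K)$ with all its $x$-derivatives. Its propagator at time $5nr^2$ is conjugate to the old one at time $5n$ by a dilation, which costs a factor $O(r^d)$ in \eqref{pair}. Every large integer $t$ has the form $5nr^2$, with $r$ at most a power of $\log t$. Lemma \ref{glue}, applied to all these potentials, completes the proof.
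\end{proof}

\section{The free particle with a time-independent potential}

In this section we prove Theorem \ref{static}. We write $H_0=-\frac12\Delta$.

\subsection{The upper bounds}
Let $t\ge1$, $u(t)=e^{-itH}\pi(x_0,\xi_0)g$, and
\[ A_0=\frac{|D|^2-|\xi_0|^2}{2\la\xi_0\ra},\qquad A=A_0+\frac V{\la\xi_0\ra}. \]
By induction, $A^k-A_0^k$ is a finite sum of terms $b(x)(D/\la\xi_0\ra)^\alpha A_0^j$ with $|\alpha|+j<k$, where $b$ and its derivatives are bounded uniformly in $\xi_0$. As Fourier multipliers,
\[ |D|/\la\xi_0\ra+\big||D|-|\xi_0|\big|\lesssim1+|A_0|. \]
Hence $\sum_{j\le k}\|A^jf\|\asymp\sum_{j\le k}\|A_0^jf\|$. The norms $\|A^ju(t)\|$ are conserved, and $\|A_0^ju(0)\|\lesssim1$. Therefore
\begin{equation}\label{shell}
\big\|\la|D|-|\xi_0|\ra^Nu(t)\big\|\le C_N,\qquad\big\|\la|\xi|-|\xi_0|\ra^N\cV_gu(t)\big\|\le C_N.
\end{equation}
The second bound follows from the first by Plancherel's theorem in $x$ and Peetre's inequality.

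Together with \eqref{loc} and Lemma \ref{reach}, this gives $\|\Xi^N\cV_gu(t)\|\le C_N$ for
\[ \Xi(x,\xi)=1+t^{-2}|x-x_0-t\xi_0|+t^{-1}|\xi-\xi_0|+\big||\xi|-|\xi_0|\big|. \]
The set $\{\Xi\le r\}$ has measure $O(r^{2d}t^{3d-1})$, so $\|u(t)\|_{M^1}\lesssim t^{(3d-1)/2}$. Complex conjugation gives the same bound for $-t$. We conclude by \eqref{m1} and interpolation.

Now let $d=1$ and, by symmetry, $\xi_0\ge0$. We claim that $\|(D-\xi_0)u(s)\|\lesssim t^\varepsilon$ for $0\le s\le t$. If $\xi_0\le t^\varepsilon$ this follows from \eqref{shell}. Otherwise, let $P=\chi_-(D/\xi_0)$, where $\chi_-$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1/2,\infty)$. Up to errors $O(\xi_0^{-N})$, in $L^2$ and in $L^\infty$ respectively, $u(s)$ has spectrum in $||\xi|-\xi_0|\le\xi_0/4$ and $V$ has spectrum in $|\xi|\le\xi_0/4$. For such functions $[P,V]u=0$. Thus $\|Pu(s)\|\lesssim t\xi_0^{-N}\lesssim1/\xi_0$ for large $N$, and
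\[ \|(D-\xi_0)u\|\le\|(|D|-\xi_0)u\|+2\xi_0\|Pu\|\lesssim1. \]
This proves the claim. The residual of $(x-x_0-s\xi_0)u$ is $i(D-\xi_0)u$, so $\|(x-x_0-t\xi_0)u(t)\|\lesssim t^{1+\varepsilon}$. By \eqref{shell} and H\"older's inequality,
\[ \int|\cV_gu(t)|^2\la t^{-1-\varepsilon}(x-x_0-t\xi_0)\ra^{3/2}\la|\xi|-\xi_0\ra^2\,dx\,d\xi\lesssim1. \]
Hence $\|u(t)\|_{M^1}\lesssim t^{(1+\varepsilon)/2}$, and we conclude as before.

\subsection{The potential}
From now on $d\ge2$, $x=(x_1,y)$ and $\xi=(\xi_1,\eta)$, with $y,\eta\in\bR^{d-1}$. Fix $0<\delta\le1/100$, on which constants may depend, and put
\[ K=n^\delta,\qquad v=nK^{20},\qquad q=\lfloor K^{1/2}\rfloor,\qquad\tau=n/q. \]
Let $N_0$ be the largest even integer with $N_0\delta/2\le1-23\delta$, so that $nK^{-24}\lesssim q^{N_0}\le nK^{-23}$. We shall define a random potential $V(s,y)$ and take
\[ H=H_0+V(x_1/v,y). \]

\emph{The delay line.} This part acts on $y_1$ for $0\le s\le N_0n$. Fix a smooth $1$-periodic function $\theta\ge0$, not identically zero and supported in $(0,1/2)+\bZ$. On the $l$-th stage $[(l-1)n,ln]$, $1\le l\le N_0$, set
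\[ Z(s)=\frac{K\tau}{2\pi}\sin\frac{2\pi s}\tau+c_l\tau^2\theta(s/\tau). \]
We choose $c_l\in[0,1]$ so that the excess length of the curve $(vs,Z(s))$ over one period,
\[ \int\big((v^2+\dot Z^2)^{1/2}-v\big)ds, \]
equals $nq^{l-1}$. This is possible by continuity: the excess is less than $n$ for $c_l=0$, and is $\gtrsim\tau^3/v\ge n^2K^{-22}$ for $c_l=1$. We have
\[ |\dot Z|\lesssim n,\qquad|\ddot Z|\lesssim1,\qquad\int|Z'''|\lesssim q,\qquad|Z(s)|\gtrsim K\operatorname{dist}(s,\tfrac\tau2\bZ). \]
At the multiples of $\tau$ we have $Z=0$ and $\dot Z=K$.

The deterministic potential is $W_0+W_Z$, with $W_Z$ switched off during $[N_0n,N_0n+1/K]$. In stage $l$ we place kicks as in \eqref{pot}, of strength $(\varepsilon_0/q)^{1/2}$, at the $q$ times $(l-1)n+\tau,\dots,ln$. They use $e^{iKy_1}$ for odd $l$ and $e^{-iKy_1}$ for even $l$. Selecting one kick in each stage defines a path which passes from $0$ to $Z$ in the odd stages and back in the even ones. Its excess length is $\mathcal D=\sum_la_lnq^{l-1}$, where each $a_l$ ranges over $q$ consecutive integers. The $q^{N_0}$ values of $\mathcal D$ are therefore distinct multiples of $n$.

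\emph{The slabs.} For $l=1,\dots,d-1$, the $l$-th slab is $[(N_0+5l-5)n,(N_0+5l)n]$. In it we place an independent copy of \eqref{pot}, translated in time and acting on $y_l$. Its initial trap $W_0(y_l)$ is also kept on at all earlier times; for $l=1$ it is the trap of the delay line. The traps present at the start are switched on during $[0,1/K]$.

The resulting $V$ is supported in $0\le s\le\sigma:=(N_0+5d-5)n$. It satisfies \eqref{bounds} with constants independent of $\delta$. We again call its deterministic part $V_0$. We use the histories consisting of one kick in each stage and a pair $\{j_l,m_l\}$ in each slab. Each has $r_0=N_0+2d-2$ kicks. Their number $N$ satisfies
\begin{equation}\label{count}
N=q^{N_0}n^{2d-2}\gtrsim n^{2d-1}K^{-24},\qquad N^{1/2}\epsilon_\bh=\varepsilon_0^{r_0/2}.
\end{equation}

\subsection{Reduction to a one-way equation}
Let $0\le\chi_0\le1$ be smooth, equal to $1$ for $|\eta|\le1/4$ and to $0$ for $|\eta|\ge1/2$. For $|k-v|\le1$ put
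\[ \beta(\eta)=\big(k^2-|\eta|^2\chi_0(\eta/v)\big)^{1/2},\qquad b=(v/\beta)^{1/2},\qquad\zeta(\eta)=\chi_0(\eta/(nK^5)). \]
We use the same letters for the corresponding Fourier multipliers in $y$. Let $w_k$ solve
\begin{equation}\label{model}
i\partial_sw_k=(-v\beta+bVb)w_k,\qquad w_k(0)=\phi.
\end{equation}
The generator is self-adjoint, and Lemma \ref{aver} applies to it.

Fix a nonzero $\mathcal A\in C_c^\infty((-1,1))$. For a family $g=(g_k)$ in $L^2(\bR^{d-1})$ define
\[ \cJ g(x_1,\cdot)=(2\pi)^{-1/2}\int\mathcal A(k-v)e^{ix_1\beta}\zeta b\,g_k\,dk. \]
The substitution $\xi_1=(k^2-|\eta|^2)^{1/2}$ gives
\begin{equation}\label{fourier}
\widehat{\cJ g}(\xi)=1_{\xi_1>0}\frac{(v\xi_1)^{1/2}}{|\xi|}\mathcal A(|\xi|-v)\zeta(\eta)\,\hat g_{|\xi|}(\eta),\qquad\|\cJ g\|\lesssim\sup_k\|g_k\|.
\end{equation}

\begin{lemma}\label{oneway}
Let $T=nK$, $f_-=\cJ\phi$ and $f_+=\cJ(e^{-iv\sigma\beta}w_k(\sigma))$. Then, uniformly in $\omega$,
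\[ e^{-iTH}f_-=e^{-iTH_0}f_++o(1). \]
\end{lemma}

\begin{proof}
We call a term negligible if it is $O(n^{-j})$ for every $j$. Commuting $y$-derivatives with \eqref{model} and using \eqref{bounds}, and then differentiating in $k$, we get by induction
\begin{equation}\label{apriori}
\|\la D_y\ra^jw_k(s)\|\lesssim(nK^4)^j,\qquad\|\partial_k^jw_k(s)\|\lesssim(vn)^j,\qquad0\le s\le\sigma.
\end{equation}
The function $\tilde u=bw_k(x_1/v)$ satisfies $D_1\tilde u=(\beta-\beta^{-1}V)\tilde u$. Applying $D_1$ again, we find
\[ (D_1^2-\beta^2+2V)\tilde u=\beta^{-1}\big([\beta,V]+V\beta^{-1}V-(D_1V)\big)\tilde u. \]
By \eqref{apriori}, $(1-\zeta)\tilde u$ and $(1-\zeta)V\tilde u$ are negligible. So in the commutator we may replace $\beta$ by $(\beta-k)\zeta$. The derivatives of order $j$ of this multiplier are $O(v^{-1}(nK^5)^{2-j})$, hence its kernel has first absolute moment $O(nK^5/v)$. Since $|\nabla_yV|\lesssim K^4$, we get $\|[\beta,V]\tilde u\|_{L^2_y}\lesssim nK^9/v$. The other two terms are smaller.

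On the support of $\zeta$ we have $\beta^2=k^2-|\eta|^2$. Thus $u_k=\zeta\tilde u$ satisfies
\[ \|(H-k^2/2)u_k(x_1,\cdot)\|_{L^2_y}\lesssim nK^9v^{-2}\,1_{[0,v\sigma]}(x_1). \]
Put $u(t)=(2\pi)^{-1/2}\int\mathcal A(k-v)e^{-itk^2/2}u_k\,dk$. By Plancherel's theorem in $t$, its residual has norm $O(\sigma^{1/2}nK^9v^{-2})$ in $L^2(\bR\times\rd)$. Since $(T\sigma)^{1/2}nK^9v^{-2}=o(1)$, we obtain
\begin{equation}\label{transfer}
e^{-2iTH}u(-T)=u(T)+o(1).
\end{equation}

Let $u_\pm(t)=e^{-itH_0}f_\pm$. Then $u=u_-$ for $x_1\le0$ and $u=u_+$ for $x_1\ge v\sigma$. For $0\le x_1\le v\sigma$, each integration by parts in $k$ in the formula for $u(\pm T)$ gains a factor $vn/(vT)=1/K$, by \eqref{apriori}. So $u(\pm T)$ is negligible there. In the formulas for $u_\pm$, the phase $x_1\beta-tk^2/2$ has $k$-derivative of modulus $\gtrsim|x_1|+vT$ when $t=T$, $x_1\le v\sigma$, and when $t=-T$, $x_1\ge0$. The same argument shows that $u_\pm$ are negligible in $L^2$ on these two regions. Hence $u(\pm T)=u_\pm(\pm T)+o(1)$.

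Finally, the amplitude of $u_-$ has bounded $k$-derivatives, so $\|1_{x_1\ge0}u_-(t)\|\lesssim\la vt\ra^{-2}$ for $t\le0$. Duhamel's formula gives $e^{iTH}f_-=u_-(-T)+O(K^3/v)$. The claim now follows from \eqref{transfer}.
\end{proof}

\subsection{The histories}
Given a history, put $\bar k_0=v$ and, for $1\le l\le d-1$,
\[ \bar y_l=Y_*(m_l)-j_ln,\qquad\bar\eta_l=\frac{\bar k_{l-1}\dot Y_*(m_l)}{(v^2+\dot Y_*(m_l)^2)^{1/2}}-K,\qquad\bar k_l^2=\bar k_{l-1}^2-\bar\eta_l^2. \]
Let $k_l=(k^2-\eta_1^2-\dots-\eta_l^2)^{1/2}$, with $k_0=k$. Extend $Y_j$ by zero for $s<j$, and define the lengths
\begin{gather*}
\mathcal L_l=\int_0^{m_l}(v^2+\dot Y_{j_l}^2)^{1/2}ds,\qquad\mathcal L_d=0,\\
\ell_0=vN_0n+\mathcal D+\mathcal L_1,\qquad\ell_l=v(5n-m_l)+\mathcal L_{l+1}.
\end{gather*}

\begin{lemma}\label{history2}
Let $\cT_\bh$ be the operator of Lemma \ref{aver} for \eqref{model} on $[0,\sigma]$. There is a unimodular constant $c_\bh$ such that, uniformly for $|k-v|\le1$,
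\[ \widehat{\cT_\bh\phi}(\eta)=c_\bh1_{|\eta-\bar\eta|\le R}\,\hat\phi(\eta-\bar\eta)\exp\Big(i\sum_{l=0}^{d-1}\ell_lk_l-i\bar y\cdot\eta\Big)+o(1). \]
\end{lemma}

\begin{proof}
Let $\Omega=-v\beta$ and $\cH=\Omega+bV_0b$. The third derivatives of $\Omega$ and the first derivatives of $b$ are $O(|\eta|/v^2)$. For $|\mathbf P|\lesssim n$, let $\cH_{\mathbf P}$ be obtained from $\cH$ by replacing $\Omega$ with its Taylor polynomial of order two at $\mathbf P$, and $b$ with $b(\mathbf P)$. Then
\begin{equation}\label{freeze}
\|(\cH-\cH_{\mathbf P})w\|\lesssim nv^{-2}R^2\|\la D_y-\mathbf P\ra^4w\|.
\end{equation}
Since $n^2/v^2=K^{-40}$, this error has time integral $o(1)$ for all the functions used below.

We treat the slabs in succession, counting the delay line as part of the first. In slab $l$ the potential does not depend on $y_1,\dots,y_{l-1}$, so we fix the dual variables. They may be taken within distance $R$ of $\bar\eta_1,\dots,\bar\eta_{l-1}$, because of the Gaussian factors produced by the previous slabs. Then $k':=k_{l-1}=\bar k_{l-1}+O(1)$ and $k'/v=1+O(n^2/v^2)$. Write $y''=(y_{l+1},\dots,y_{d-1})$. We follow the three steps of Lemma \ref{history}.

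\emph{Step 1.} Let $Y$ be the path in $y_l$ selected by the history, up to the last kick of the slab. Its corners lie at the selected kicks, where $Y=0$. Put $P=k'\dot Y(v^2+\dot Y^2)^{-1/2}$ and $\mathbf P=(\eta_1,\dots,\eta_{l-1},P,0)$. A computation gives $P\dot Y-\Omega(\mathbf P)=k'(v^2+\dot Y^2)^{1/2}$ and
\[ \cH_{\mathbf P}=\Omega(\mathbf P)+\dot Y(D_l-P)+\tfrac{\lambda_2}2(D_l-P)^2+\lambda_1\big(\tfrac12|D_{y''}|^2+V_0\big). \]
Here $D_l=D_{y_l}$, $\lambda_1=v/\beta(\mathbf P)$ and $\lambda_2=vk'^2/\beta(\mathbf P)^3$, and we have $\dot P=\ddot Y/\lambda_2$. The coefficients $\lambda_1,\lambda_2$ are smooth functions of $k'/v$ and $\dot Y^2/v^2$, and equal $1+O(n^2/v^2)$.

Let $\varphi_s$ be the positive normalized ground state, and $e(s)$ the lowest eigenvalue, of the oscillator
\[ -\tfrac{\lambda_2}2\partial_z^2+\tfrac{\lambda_1}2z^2+(\lambda_2^{-1}-\lambda_1)\ddot Yz+\tfrac{\lambda_1}2(d-1-l). \]
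It is a Gaussian, with $\varphi_s=\phi+o(1)$. Between corners, $\|\partial_s\varphi_s\|\lesssim nv^{-2}+n^2v^{-2}|Y'''|$, which has integral $o(1)$. Set
\[ G=\varphi_s(y_l-Y)\phi(y'')\exp\Big(iP(y_l-Y)+i\int^s\big(k'(v^2+\dot Y^2)^{1/2}-e\big)\Big). \]
Between corners, the residual of $G$ for $\cH_{\mathbf P}$ consists of the term with $\partial_s\varphi_s$ and of the terms estimated in Step 1 of Lemma \ref{history}. The two traps of the delay line overlap for a total time $O(qR/K)$, which costs $O(qR^3/K)=o(1)$. Thus $G$ is transported with error $o(1)$. Moreover $e$ is Lipschitz in $k'/v$. Replacing $k'$ by $\bar k_{l-1}$ in $\int e$ therefore costs $O(n/v)$, and this part of the phase goes into $c_\bh$.

\emph{Step 2.} The factors $b$ in the kicks may be dropped, since $b=1+o(1)$ for $|\eta|\lesssim n$. The residual of $e^{\pm iK(y_l-Y)}G$ is again $O(K^2)$, so each kick may be moved to the beginning of its interval. At a corner, $\dot Y$ jumps between $0$ and $K$, and $P$ jumps between $0$ and $K+o(1)$. The kick supplies this jump up to $o(1)$. After the last kick the state is, up to $o(1)$ and a constant phase,
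\[ e^{ik'\mathcal L}\phi(y_l-\bar y_l)e^{iP_0(y_l-\bar y_l)}\phi(y''),\qquad P_0=P-K=\bar\eta_l+o(1), \]
where $\mathcal L$ is the length of the curve $(vs,Y(s))$.

\emph{Step 3.} We now use \eqref{freeze} with $P$ replaced by the constant $P_0$. The coefficient of $D_l-P_0$ is $v_0=\dot Y_*(m_l)-K(1+o(1))$, and the variables separate. With time measured as in \eqref{pot}, put $\nu=\dot Y_*(s)-v_0\ge K/2+s-m_l$ and $\Phi=i\lambda_1\nu^{-1}\mathsf P(y_l-Y_*)$. The residual is then \eqref{corr}, with factors $\lambda_1$ or $\lambda_2$ in front of its terms, and the same estimate applies. So the traps in $y_l$ can be removed with error $o(1)$. The factor $\phi(y'')$ only acquires a phase, which goes into $c_\bh$ as in Step 1. Undoing the Taylor expansion, the rest of the slab multiplies the Fourier transform in $y_l$ by $e^{iv(5n-m_l)k_l}$.

Multiplying the contributions of the slabs gives the stated formula.
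\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of the lower bound in Theorem \ref{static}]
Define $f\in\cS(\rd)$ by $\hat f(\xi)=\mathcal A(\xi_1)\hat\phi(\eta)$. By \eqref{fourier}, $f_-=f_0+o(1)$, where $f_0=e^{ivx_1}f$.

For a history $\bh$ put $\bar\xi=(\bar k_{d-1},\bar\eta)$, so that $|\bar\xi|=v$. If $|\xi-\bar\xi|\lesssim R$, then $|\xi|-v=\xi_1-\bar\xi_1+o(1)$. Lemma \ref{history2} and \eqref{fourier} show that the Fourier transform of $\cJ(e^{-iv\sigma\beta}\cT_\bh\phi)$ is $c_\bh\hat f(\xi-\bar\xi)e^{i\Theta(\xi)}+o(1)$, with
\[ \Theta(\xi)=\sum_{l=0}^{d-1}\ell_l|\Pi_l\xi|-v\sigma\xi_1-\bar y\cdot\eta. \]
Here $\Pi_l$ sets $\eta_1,\dots,\eta_l$ to zero. Since $\ell_l=O(vn)$, the second derivatives of $\Theta$ near $\bar\xi$ are $O(n)$ and the third are $O(n/v)$. We may thus replace $\Theta$ by its Taylor polynomial of order two. This gives
\begin{equation}\label{final}
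e^{-iTH_0}\cJ(e^{-iv\sigma\beta}\cT_\bh\phi)=\Psi_\bh+o(1),\qquad\Psi_\bh=c'_\bh\,\pi(\bar x,\bar\xi)e^{-iD\cdot\cM D/2}f,
\end{equation}
where $|c_\bh'|=1$, $\bar x=T\bar\xi-\nabla\Theta(\bar\xi)$ and $\cM=TI+O(n)$.

These packets are separated. Suppose that two histories have different $m=(m_l)$. At the first index where they differ they have the same $\bar k_{l-1}$, so their values of $\bar\eta_l$ differ by at least $1/2$. Suppose instead that they have the same $m$, and denote differences between them by $\Delta$. Since $\int|\dot Y_j-\dot Y_{j'}|ds=n|j-j'|$, we have $|\Delta\mathcal L_l|\lesssim(n/v)\,n|\Delta j_l|$. Therefore
\[ \Delta\bar x=-n(0,\Delta j)-\Delta\mathcal D\,\bar\xi/v+o(1)\,n|\Delta j|. \]
As $\bar\xi/v=(1,0,\dots,0)+o(1)$ and $\Delta\mathcal D\in n\bZ$, distinct histories have $|\Delta\bar x|\ge n/2$. Put $h_\omega=N^{-1/2}\sum_\bh\omega_\bh\Psi_\bh$. Lemma \ref{chirp} with $L=K$, together with \eqref{count}, gives
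\[ \|h_\omega\|_{M^{p'}}\lesssim K^{d+12}n^{-(3d-1)\tp},\qquad p\le2. \]

The $\omega_\bh$ are orthonormal random variables, so $\bE\|h_\omega\|^2=\|f\|^2$. By Lemmas \ref{oneway} and \ref{aver}, \eqref{final} and \eqref{count},
\[ \bE\la e^{-iTH}f_0,h_\omega\ra=(-i)^{r_0}\varepsilon_0^{r_0/2}\big(\|f\|^2+O(\varepsilon_0)\big)+o(1). \]
Fix $\varepsilon_0$ small in terms of $\delta$. For every large $n$ there is then an $\omega$ with
\[ |\la e^{-iTH}f_0,h_\omega\ra|\gtrsim K^{-d-12}n^{(3d-1)\tp}\|f_0\|_{M^p}\|h_\omega\|_{M^{p'}},\qquad p\le2. \]
The identity $\la e^{-iTH}\overline{h_\omega},\overline{f_0}\ra=\la e^{-iTH}f_0,h_\omega\ra$ gives the corresponding bound for $p\ge2$.

Since $nK\le v$, \eqref{bounds} shows that the $x$-derivatives of order $j$ of $V(x_1/v,y)$ are $O(K^{3+j})$, uniformly in $\delta$. We rescale by $r\in[K^2,2K^2]$ as in Section 4. For every integer $t=r^2nK$ that is large enough in terms of $\delta$, we obtain a time-independent potential which is $O(1/K)$ with all its derivatives, uniformly in $\delta$. For this potential the quotient in Lemma \ref{glue} at time $t$ is at least $t^{(3d-1)\tp-C_d\delta}$.

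Apply Lemma \ref{glue} to all these potentials, for $\delta=1/100,1/101,\dots$, keeping only those with $K\ge1/\delta$. We get a single potential, tending to zero at infinity, for which the lower limit of $\log\|e^{-itH}\|_{M^p\to M^p}/\log t$ is at least $(3d-1)\tp$. The upper bound already proved shows that this is the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bgor} \'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers. Unimodular Fourier multipliers for modulation spaces. \emph{J. Funct. Anal.} 246 (2007).
\bibitem{cgpt} E. Cordero, G. Giacchi, E. Pucci and S. I. Trapasso. Sparse Gabor representations of metaplectic operators: controlled exponential decay and Schr\"odinger confinement. \emph{Adv. Math.} 490 (2026), 110828. Corrigendum, arXiv:2611.26642.
\bibitem{cgnr} E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino. Generalized metaplectic operators and the Schr\"odinger equation with a potential in the Sj\"ostrand class. \emph{J. Math. Phys.} 55 (2014).
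\bibitem{cn} E. Cordero and F. Nicola. On the Schr\"odinger equation with potential in modulation spaces. \emph{J. Pseudo-Differ. Oper. Appl.} 5 (2014).
\bibitem{cnt} E. Cordero, F. Nicola and S. I. Trapasso. Dispersion, spreading and sparsity of Gabor wave packets for metaplectic and Schr\"odinger operators. arXiv:2005.03911.
\bibitem{dn} P. D'Ancona and F. Nicola. Sharp $L^p$ estimates for Schr\"odinger groups. \emph{Rev. Mat. Iberoam.} 32 (2016).
\bibitem{folland} G. B. Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.
\bibitem{gro} K. Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.
\bibitem{gr} K. Gr\"ochenig and Z. Rzeszotnik. Banach algebras of pseudodifferential operators and their almost diagonalization. \emph{Ann. Inst. Fourier} 58 (2008).
\bibitem{jn} A. Jensen and S. Nakamura. Mapping properties of functions of Schr\"odinger operators between $L^p$-spaces and Besov spaces. \emph{Adv. Stud. Pure Math.} 23 (1994).
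\bibitem{kki} K. Kato, M. Kobayashi and S. Ito. Estimates on modulation spaces for Schr\"odinger evolution operators with quadratic and sub-quadratic potentials. \emph{J. Funct. Anal.} 266 (2014).
\bibitem{kato} T. Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} 5 (1950).
\bibitem{montero} M. Montero. Quantum and random walks as universal generators of probability distributions. \emph{Phys. Rev. A} 95 (2017).
\bibitem{rs} C. Radin and B. Simon. Invariant domains for the time-dependent Schr\"odinger equation. \emph{J. Differential Equations} 29 (1978).
\bibitem{szegedy} M. Szegedy. Quantum speed-up of Markov chain based algorithms. In \emph{45th Annual IEEE Symposium on Foundations of Computer Science}, 2004.
\bibitem{tataru} D. Tataru. Phase space transforms and microlocal analysis. In \emph{Phase Space Analysis of Partial Differential Equations}, Vol.~II, Scuola Normale Superiore, Pisa, 2004.
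\bibitem{wh} B. Wang and H. Hudzik. The global Cauchy problem for the NLS and NLKG with small rough data. \emph{J. Differential Equations} 232 (2007).
\end{thebibliography}

\end{document}
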